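\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Universality of Slack Ideals]{Universality of Slack Ideals with an Application to 2-Level Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ver}{Vert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
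\newtheorem{question}[theorem]{Question}
\newtheorem*{observation}{Observation}

\begin{document}

\begin{abstract}
The slack ideal of a polytope is a saturated determinantal ideal whose positive zeros describe the realizations of the polytope. Gouveia, Macchia, Thomas and Wiebe asked whether it is always radical, and whether toric, pure difference binomial and binomial slack ideals form three different classes.

We settle both questions by determining which coordinate rings occur. Every system of Laurent polynomial equations over $\QQ$ with a positive solution defines, up to a torus factor, the same scheme as the slack ideal of some polytope does inside the torus. If the all-ones vector is a solution, the polytope can be chosen 2-level. As an application, we show that 2-level polytopes satisfy Mn\"ev's universality theorem for sets with a rational point, that a projectively unique 2-level polytope need not be graphic, and that deciding projective uniqueness of 2-level polytopes is $\forall\RR$-complete.
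\end{abstract}
\maketitle

\section{Introduction}

A polytope is 2-level if each facet inequality takes just two values on the vertices. This class contains cubes, hypersimplices, order polytopes and the stable set polytopes of perfect graphs. It is small and highly structured: its members are affinely equivalent to $0/1$-polytopes, so there are finitely many combinatorial types in each dimension. One might therefore expect their realization spaces to be simple. They are indeed contractible for cubes \cite{AKN24} and for second hypersimplices \cite{GPS18}.

For general polytopes the opposite is true. Mn\"ev \cite{Mn88} showed that their realization spaces represent all primary semialgebraic sets up to stable equivalence, and Richter-Gebert \cite{RG96} showed that dimension four suffices. For matroids there are versions of this theorem that also control the scheme structure \cite{La03,LV13}. These constructions do arithmetic with points placed at many positions on a line, and they give no control over the number of levels.

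The algebraic object behind the realization space of a polytope is its \emph{slack ideal} \cite{GPRT17,GMTW19}. Gouveia, Macchia, Thomas and Wiebe \cite{GMTW20} found the first slack ideal that is not prime, that of the non-rational polytope of Perles. They asked whether slack ideals are at least radical. They also introduced the hierarchy
\[\text{toric}\ \subseteq\ \text{pure difference binomial}\ \subseteq\ \text{binomial}\]
of slack ideals and left open whether either inclusion is strict. To our knowledge these questions have remained unanswered.

Our main result, Theorem \ref{thm:main}, is that slack ideals are subject only to the obvious restrictions. Let $J\subseteq\QQ[t_1^{\pm1},\dots,t_n^{\pm1}]$ be any ideal with a positive real zero. We construct a polytope $P$ whose slack ideal $I_P$ satisfies
\[\CC[\x^{\pm1}]/\langle I_P\rangle\ \cong\ \big(\CC[\bt^{\pm1}]/\langle J\rangle\big)[\bu^{\pm1}],\]
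where the variables $\bu$ account for scaling the rows and columns of a slack matrix. If $J$ vanishes at the all-ones vector, then $P$ can be chosen 2-level. It follows that slack ideals need not be radical and that both inclusions above are strict. It also follows that every primary semialgebraic set over $\QQ$ with a rational point is homeomorphic to the projective realization space of a 2-level polytope.

The method comes from Bogart, Gouveia and Torres \cite{BGT22}, who proved that McMullen's operations \cite{Mc76} preserve graphicality, an algebraic strengthening of projective uniqueness. Their idea is to follow the whole slack ideal through an operation. One writes the new slack matrix in block form and uses triangular submatrices coming from flags to force relations among its entries. We apply this idea to operations that change the ideal in a prescribed way. McMullen's subdirect sums supply free parameters. A new operation, the \emph{hexagonal extension}, imposes equations on those parameters while keeping all slacks in $\{0,1\}$. It rests on the classical fact that a regular hexagon is the Minkowski sum of two triangles and also of three segments.

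\textbf{Organization.} Section 2 recalls slack ideals and states the two questions. In Section 3 we define the hexagonal extension and compute its effect on realizations. In Section 4 we attach polytopes to bipartite graphs and translate hexagonal extensions into conditions on edge labels. Section 5 combines these results to prove the main theorem and its consequences.

\textbf{Notation.} The positive reals are denoted by $\RR_{++}$, the all-ones vector by $\one$, and the unit vectors of $\RR^3$ by $\ee_1,\ee_2,\ee_3$. Throughout, $R$ is a commutative $\QQ$-algebra and $R^\times$ is its group of units. For a matrix $S$ over $R$, the module $\Row(S)$ generated by its rows is regarded as a module of functions on the column set. The symbol $[\,\cdot\,]$ equals $1$ if the enclosed statement holds and $0$ otherwise. Polytopes have positive dimension and labelled vertices, and equivalences respect the labels.

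\section{Background}

\subsection{Slack Ideals and Realization Spaces}

Let $P$ be a $d$-polytope. A \emph{slack matrix} of $P$ has a row for each facet $F$ and a column for each vertex $v$. Its $(F,v)$ entry is the value at $v$ of an affine function that is nonnegative on $P$ and vanishes on $P$ exactly along $F$. Replacing each nonzero entry by a variable $x_{F,v}$ gives the \emph{symbolic slack matrix} $S_P(\x)$. These variables label the edges of the \emph{non-incidence graph} $\mathbf G_P$, a bipartite graph on the facets and vertices.

\begin{definition}[\cite{GPRT17}]
The \emph{slack ideal} $I_P\subseteq\CC[\x]$ is the saturation, by the product of all variables, of the ideal generated by the $(d+2)$-minors of $S_P(\x)$.
\end{definition}

To see nilpotent elements we need the zeros of $I_P$ over rings as well as fields.

\begin{definition}
An \emph{$R$-realization} of $P$ is a matrix obtained from $S_P(\x)$ by substituting units of $R$ for the variables, in such a way that all $(d+2)$-minors vanish. Two $R$-realizations are \emph{equivalent} if they differ by scaling rows and columns by units. An $\RR$-realization is \emph{positive} if its nonzero entries are positive.
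\end{definition}

Thus, when $R$ is a $\CC$-algebra, the $R$-realizations are the $\CC$-algebra homomorphisms $\CC[\x^{\pm1}]/\langle I_P\rangle\to R$.

\begin{theorem}[\cite{GGKPRT13,GPRT17,GMTW19}]\label{thm:known}
Every positive realization $S$ of $P$ becomes, after a positive scaling of its columns, a slack matrix of a polytope combinatorially equivalent to $P$. No scaling is needed if $\one\in\Row(S)$. Two such polytopes are projectively equivalent if and only if their slack matrices differ by positive row and column scalings.
\end{theorem}

The set of positive realizations modulo positive scalings is therefore called the \emph{projective realization space} of $P$. The polytope is \emph{projectively unique} if this space is a point.

\subsection{2-Level Polytopes and Binomial Slack Ideals}

A polytope is \emph{2-level} if it has a slack matrix with entries in $\{0,1\}$. An ideal is \emph{binomial} if it is generated by polynomials $\x^{\mathbf a}-\gamma\x^{\mathbf b}$ with $\gamma\in\CC^\times$. It is \emph{pure difference binomial} if one can always take $\gamma=1$, and \emph{toric} if it is moreover prime. A polytope is \emph{graphic} if $I_P$ is the toric ideal of $\mathbf G_P$, that is, the kernel of the map $x_{F,v}\mapsto u_Fu_v$. This happens exactly when $P$ is projectively unique and $I_P$ is toric \cite{GMTW20}.

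\begin{question}[\cite{GMTW20}]\label{q:gmtw}
Is every slack ideal radical? Is there a pure difference binomial slack ideal that is not toric, or a binomial slack ideal that is not pure difference binomial?
\end{question}

\section{An Operation on Polytopes that Imposes Equations}

In this section we enlarge a polytope $P$ so that a realization of the result consists of a realization of $P$ together with a linear map of a prescribed kind. Realizations of $P$ that admit no such map are thereby excluded.

\subsection{Auxiliary results}

The first result is the Flag Lemma of \cite{GMTW19,BGT22}, together with the consequences that we need over a ring.

\begin{lemma}[Flag Lemma]\label{lem:flag}
Let $S$ be an $R$-realization of a $d$-polytope $P$, and let $\emptyset=G_{-1}\subset G_0\subset\dots\subset G_d=P$ be a flag of faces. For $0\le k\le d$, choose a vertex $v_k\in G_k\setminus G_{k-1}$ and a facet $F_k$ with $F_k\cap G_k=G_{k-1}$. Then:
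\begin{enumerate}
\item restriction to $v_0,\dots,v_d$ is an isomorphism $\Row(S)\to R^{d+1}$;
\item an element of $\Row(S)$ that vanishes on the vertices of $G_k$ is a combination of the rows $F_{k+1},\dots,F_d$;
\item the column of any vertex of $G_k$ is a combination of the columns $v_0,\dots,v_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ consist of the chosen columns, $D$ of the chosen rows, and let $A$ be their common submatrix. We have $v_k\notin F_k$, and $v_k\in F_i$ for $i>k$. Hence $A$ is upper triangular with units on the diagonal. The vanishing of the $(d+2)$-minors that contain $A$ gives $S=CA^{-1}D$. So the rows of $D$ generate $\Row(S)$, and (1) and (2) follow from the shape of $A$. The column of $D$ at a vertex of $G_k$ vanishes in the rows $F_{k+1},\dots,F_d$. Since $A^{-1}$ is upper triangular, this gives (3).
\end{proof}

Call a face a \emph{circuit} if its vertices satisfy exactly one affine dependence up to scaling, and this dependence involves all of them. The signs of the coefficients divide the vertices into two \emph{sides}. The facets of a circuit are obtained by omitting one vertex from each side \cite[Section 6.1]{Gr03}.

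\begin{lemma}[Circuit Lemma]\label{lem:circuit}
In any $R$-realization of $P$, the columns indexed by a circuit face $G$ satisfy a linear relation in which every coefficient is a unit.
\end{lemma}

\begin{proof}
Since $G$ has $\dim G+2$ vertices, Lemma \ref{lem:flag}(3) gives a relation with coefficients $\gamma_v$, one of which equals $1$. If $v$ and $v'$ lie on opposite sides, some facet $F$ of $P$ contains all vertices of $G$ except these two. Its row gives $\gamma_vS_{F,v}+\gamma_{v'}S_{F,v'}=0$, so $\gamma_v$ is a unit if and only if $\gamma_{v'}$ is. Hence all coefficients are units.
\end{proof}

The last auxiliary result concerns polygons. For $\m\in\RR^4$ put
\[H(\m)=\{\w\in\RR^3:\ 0\le w_j\le m_j\text{ for }j=1,2,3,\quad w_1+w_2+w_3=m_4\}.\]
We use six \emph{colors} $0,+,-,1,2,3$, with associated vectors
\[\begin{array}{lll}
\m_0=(0,0,0,0),&\m_+=(1,1,1,1),&\m_-=(1,1,1,2),\\
\m_1=(0,1,1,1),&\m_2=(1,0,1,1),&\m_3=(1,1,0,1).
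\end{array}\]
We write $m_{c,j}$ for the $j$th coordinate of $\m_c$, and $H_c=H(\m_c)$. Thus $H_0$ is the origin, $H_+$ is the triangle with vertices $\ee_i$, and $H_-$ is the triangle with vertices $\one-\ee_i$. For $k=1,2,3$, the set $H_k$ is the segment whose vertices are the $\ee_i$ with $i\ne k$.

\begin{lemma}\label{lem:hex}
\leavevmode
\begin{enumerate}
\item For real numbers $\alpha_c\ge0$ we have $H(\sum_c\alpha_c\m_c)=\sum_c\alpha_cH_c$.
\item Over $R$, the equation $\beta_1\m_1+\beta_2\m_2+\beta_3\m_3=\beta_+\m_++\beta_-\m_-$ holds if and only if all five coefficients are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
The Minkowski sum in (1) is a polygon, possibly degenerate, whose edges are parallel to vectors $\ee_i-\ee_j$. Within its plane $w_1+w_2+w_3=\text{const}$, it is therefore cut out by the minima and maxima of the three coordinates. These are additive under Minkowski sums, and on $H_c$ the coordinate $w_j$ has minimum $0$ and maximum $m_{c,j}$.

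For (2), subtract the $j$th coordinate from the fourth to get $\beta_j=\beta_-$ for $j=1,2,3$. The fourth coordinate then gives $\beta_+=\beta_-$. The converse is immediate.
\end{proof}

\subsection{The hexagonal extension operation}

\begin{definition}
A \emph{coloring} of $P$ is a map $c$ from $\ver(P)$ to the six colors. A \emph{weight} for $c$ on an $R$-realization $S$ is a function $\lambda:\ver(P)\to R$ such that
\begin{itemize}
\item $\lambda_v=0$ if $c(v)=0$, and $\lambda_v\in R^\times$ otherwise;
\item each of the four coordinates of $v\mapsto\lambda_v\m_{c(v)}$ belongs to $\Row(S)$.
\end{itemize}
A real weight is \emph{positive} if its nonzero values are positive.
\end{definition}

Whenever we scale a column $v$ of $S$, we scale $\lambda_v$ by the same factor, so that $\lambda$ remains a weight.

Suppose that some positive realization $S$ of $P$ has a positive weight $\lambda$ for $c$. By Theorem \ref{thm:known} we may assume that $S$ is a slack matrix of $P$. Let $\widehat P$ be the threefold pyramid over $P$, with apexes $q_1,q_2,q_3$, and put $c(q_k)=k$ and $\lambda_{q_k}=1$. Then $v\mapsto\lambda_v\m_{c(v)}$ extends to an affine map $\mu:\widehat P\to\RR^4$.

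\begin{definition}
The \emph{hexagonal extension} of $P$ along $c$ is the polytope
\[P^c=\{(p,\w):\ p\in\widehat P,\ \w\in H(\mu(p))\}.\]
\end{definition}

To describe its slack matrix we use the following block matrix:
\begin{equation}\label{eq:block}
S^\lambda=\quad
\begin{array}{c|cc}
 &(v,\w)&(q_k,\ee_i)\\ \hline
F&S_{F,v}&0\\
Q_j&0&[j=k]\\
W_j&\lambda_vw_j&[j=i]\\
\overline W_j&\lambda_v(m_{c(v),j}-w_j)&[j\notin\{i,k\}]
\end{array}
\end{equation}
Here $v$ runs over the vertices of $P$, $\w$ over the vertices of $H_{c(v)}$, and $i\ne k$. The \emph{old rows} are indexed by the facets $F$ of $P$, and there are nine \emph{new rows} $Q_j,W_j,\overline W_j$ with $j=1,2,3$.

\begin{proposition}\label{prop:geometry}
If $\dim P=d$, then $P^c$ has dimension $d+5$ and slack matrix $S^\lambda$. In particular, its combinatorial type depends only on $c$ and on the type of $P$.
\end{proposition}

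\begin{proof}
Consider the projection $P^c\to\widehat P$. By Lemma \ref{lem:hex}(1), the fiber over a convex combination $\sum_v\alpha_vv$ of vertices of $\widehat P$ is $\sum_v\alpha_v\lambda_vH_{c(v)}$. Hence $P^c$ is the convex hull of the fibers over the vertices. These fibers are faces, so the vertices of $P^c$ are the points $(v,\lambda_v\w)$ corresponding to the columns of \eqref{eq:block}. The rows of \eqref{eq:block} are the slacks of the defining inequalities, namely the facet inequalities of $\widehat P$ and $0\le w_j\le\mu_j(p)$.

It remains to see that each of these inequalities defines a facet. The fiber over an interior point of $\widehat P$ has positive multiples of $H_1,H_2,H_3$ among its summands, so it is a hexagon. This gives $\dim P^c=d+5$ and shows that the six bounds on the $w_j$ define facets. Every facet of $\widehat P$ contains at least two apexes, so the fibers over its relative interior are two-dimensional. Its preimage is therefore a facet as well.
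\end{proof}

\subsection{Realizations of a hexagonal extension}

Formula \eqref{eq:block} makes sense over any $R$, and it accounts for all realizations.

\begin{theorem}\label{thm:hex}
Up to equivalence, the $R$-realizations of $P^c$ are exactly the matrices $S^\lambda$, where $S$ is an $R$-realization of $P$ and $\lambda$ is a weight for $c$ on $S$.
\end{theorem}

\begin{proof}
In any matrix with the row labels of \eqref{eq:block}, form the combinations
\begin{equation}\label{eq:mu}
\mu_j=W_j+\overline W_j-\sum_{k\ne j}Q_k\quad(j=1,2,3),\qquad
\mu_4=\sum_{j=1}^3(W_j-Q_j).
\end{equation}
In $S^\lambda$ they vanish on the last six columns, and together they take the value $\lambda_v\m_{c(v)}$ on the column $(v,\w)$. If $\lambda$ is a weight, they are thus combinations of old rows. So $\Row(S^\lambda)$ is generated by $d+1$ old rows together with $Q_1,Q_2,Q_3,W_1,W_2$. All $(d+7)$-minors vanish, and $S^\lambda$ is an $R$-realization of $P^c$.

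Conversely, let $S'$ be an $R$-realization of $P^c$. Let $K$ be the face of $P^c$ lying over $\conv(q_1,q_2,q_3)$. It has dimension $4$, its vertices index the last six columns, and the facets containing it are exactly those of the old rows. We bring $S'$ into the form \eqref{eq:block} in three steps.

\textbf{Step 1: the old rows.} For $v\in\ver(P)$, the face over $\conv(v,q_1,q_2,q_3)$ has dimension $5$ and contains $K$. Apply Lemma \ref{lem:flag}(3) to a flag through both faces. It shows that any column $(v,\w')$ is a multiple of any other column $(v,\w)$ modulo the columns of $K$. So these two columns are proportional on the old rows. The factor is a unit, because some facet of $P$ misses $v$. After scaling columns, the entry of $S'$ in position $(F,(v,\w))$ is an element $S_{F,v}$ that does not depend on $\w$. By Lemma \ref{lem:flag}(2) for $K$, the old rows are generated by $d+1$ of them. Hence $S$ is an $R$-realization of $P$.

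\textbf{Step 2: the last six columns.} The face $K$ is a circuit, with dependence
\[(q_1,\ee_2)+(q_2,\ee_3)+(q_3,\ee_1)=(q_1,\ee_3)+(q_2,\ee_1)+(q_3,\ee_2).\]
By the Circuit Lemma, we can scale its columns so that they satisfy this same relation. Each new row has exactly two nonzero entries on $K$, one on each side, and these must now be equal. We scale the new rows to make them $1$. The last six columns then agree with \eqref{eq:block}.

\textbf{Step 3: the remaining block.} The combinations \eqref{eq:mu} of rows of $S'$ now vanish on $K$. By Lemma \ref{lem:flag}(2) they are combinations of old rows. Their values on $(v,\w)$ therefore depend only on $v$, and as functions of $v$ they belong to $\Row(S)$.

Fix $v$ and a column $(v,\w)$. In this column the rows $Q_k$ vanish. If $m_{c(v),j}=1$, then one of the entries in rows $W_j,\overline W_j$ is a unit and the other is zero. If $m_{c(v),j}=0$, both are zero. So $\mu_j(v)$ is a unit in the first case and zero in the second, the two entries are $\mu_j(v)w_j$ and $\mu_j(v)(m_{c(v),j}-w_j)$, and
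\[\mu_4(v)=\mu_1(v)w_1+\mu_2(v)w_2+\mu_3(v)w_3.\]
This holds for every vertex $\w$ of $H_{c(v)}$. If $i,j\le3$ are distinct and $m_{c(v),i}=m_{c(v),j}=1$, then two vertices of $H_{c(v)}$ differ by $\ee_i-\ee_j$, and so $\mu_i(v)=\mu_j(v)$. Let $\lambda_v$ be this common unit, or $0$ if $c(v)=0$. Then $(\mu_1(v),\dots,\mu_4(v))=\lambda_v\m_{c(v)}$. Hence $\lambda$ is a weight and $S'=S^\lambda$.
\end{proof}

The operation can be repeated. A second coloring $c'$ of $P$ induces a coloring of $P^c$ that gives $(v,\w)$ the color $c'(v)$ and gives the vertices of $K$ the color $0$.

\begin{corollary}\label{cor:iterate}
Let $c_1,\dots,c_s$ be colorings of $P$ that have positive weights on a common positive realization. Then the iterated extension $P^{c_1,\dots,c_s}$ is defined, and:
\begin{enumerate}
\item up to equivalence, its $R$-realizations are the matrices $S^{\lambda^1,\dots,\lambda^s}$, where $S$ is an $R$-realization of $P$ and $\lambda^i$ is a weight for $c_i$ on $S$;
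\item the equivalence class of this matrix does not change if $S$ is rescaled together with its weights, or if one $\lambda^i$ is multiplied by a unit;
\item if $\one\in\Row(S)$, then $\one\in\Row(S^{\lambda^1,\dots,\lambda^s})$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $s=1$. Part (1) is Theorem \ref{thm:hex}. Rescaling $S$ with its weight rescales the old rows and the columns $(v,\w)$. Multiplying the weight by a unit $\gamma$ amounts to scaling the new rows by $\gamma$ and the columns of $K$ by $\gamma^{-1}$. This gives (2). Part (3) holds because $Q_1+Q_2+Q_3$ is the indicator function of $\ver(K)$.

By Lemma \ref{lem:flag}(2), the elements of $\Row(S^\lambda)$ that vanish on $K$ are the combinations of old rows. So the weights on $S^\lambda$ for an induced coloring are exactly those obtained from weights $\lambda'$ on $S$ by $(v,\w)\mapsto\lambda'_v$, extended by zero on $K$. This correspondence respects the scalings above, and the general case follows by induction.
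\end{proof}

\section{Gain Graphs and their Polytopes}

We now need polytopes with many free parameters and many useful colorings. The parameters will be labels on the edges of a graph, in the manner of gain graphs \cite{Za89}.

\begin{definition}
A \emph{frame} $\Gamma$ is a bipartite multigraph with node classes $Y,Z$ and nonempty edge set $E$, together with disjoint subsets $Z_1,\dots,Z_r$ of $Z$, called \emph{blocks}. Each block is split as $Z_\rho=Z_\rho^+\sqcup Z_\rho^-$ with $|Z_\rho^\pm|\ge2$. A \emph{gain} is a function $g:E\to R^\times$.
\end{definition}

Let $V$ consist of the nodes and of four further elements $p_{e,1},p_{e,2},p_{e,3},s_e$ for each edge $e$. Given a gain $g$, let $L_g\subseteq R^V$ be the module of functions $\varphi$ satisfying
\begin{align}
\sum_{z\in Z_\rho^+}\varphi(z)&=\sum_{z\in Z_\rho^-}\varphi(z)&&\text{for each block},\label{eq:blockrel}\\
\sum_{j=1}^3\varphi(p_{e,j})&=\varphi(s_e)+g_e\varphi(y)+\varphi(z)&&\text{for each edge }e=yz,\label{eq:edgerel}
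\end{align}
where $y\in Y$ and $z\in Z$. Eliminating each $s_e$ and one node of each block shows that $L_g$ is free of rank $d_\Gamma+1:=|Y|+|Z|-r+3|E|$.

A \emph{seed} is either a single node outside the blocks, or a pair consisting of a node of some $Z_\rho^+$ and a node of $Z_\rho^-$. An edge has at most one endpoint in a given seed. Let $S(g)$ be the matrix whose rows are the following elements of $L_g$, where all values not mentioned are zero.
\begin{itemize}
\item For each edge $e$ and each $j$, take the function equal to $1$ on $p_{e,j}$ and $s_e$.
\item For each seed, and each choice of an index $j(e)$ for every edge $e$ meeting it, take the function equal to $1$ on the seed and with the following value on each $p_{e,j(e)}$: it is $g_e$ if the seed lies in $Y$, and $1$ if the seed lies in $Z$.
\end{itemize}
By \eqref{eq:blockrel} and \eqref{eq:edgerel}, an element of $L_g$ supported inside the support of a row is a multiple of that row.

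\begin{proposition}\label{prop:frame}
There is a $d_\Gamma$-polytope $P_\Gamma$ with vertex set $V$ whose slack matrices have the support of $S(g)$. Each block, and each set $V_e=\{y,z,s_e,p_{e,1},p_{e,2},p_{e,3}\}$ with $e=yz$, is the vertex set of a circuit face.
\end{proposition}

\begin{proof}
Take $R=\RR$ and $g=\one$, and let $C=\{\varphi\in L_g:\varphi\ge0\}$. The sum of the rows of $S(g)$ is strictly positive, so $C$ is a pointed full-dimensional cone in $L_g$.

The support of any nonzero $\varphi\in C$ contains the support of a row. Indeed, if $\varphi$ is positive on a node, then it is positive on a seed by \eqref{eq:blockrel}. By \eqref{eq:edgerel} it is then positive on some $p_{e,j}$ for each edge meeting that seed. If $\varphi$ vanishes on all nodes, it is positive on some pair $p_{e,j},s_e$. By repeatedly subtracting multiples of rows we see that the rows generate $C$. No support of a row contains another, so they span exactly the extreme rays.

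Let $P_\Gamma$ be a cross-section of the dual cone, which is generated by the evaluations at the elements of $V$. Its facets correspond to the rows of $S(g)$. Now let $G$ be a singleton, a block, or a set $V_e$. We claim that for each $v\in V\setminus G$ some row vanishes on $G$ but not at $v$.
\begin{itemize}
\item If $v$ is a node, take a seed containing $v$ and disjoint from $G$. It exists because $|Z_\rho^\pm|\ge2$. The indices $j(\cdot)$ can then be chosen to avoid $G$.
\item If $v$ is not a node, a row of the first kind works unless $G=\{s_e\}$ and $v=p_{e,j}$. In that case take the endpoint of $e$ in $Y$ as the seed, and $j(e)=j$.
\end{itemize}
So the elements of $V$ give distinct vertices, and each such $G$ is the vertex set of a face. The restriction of $L_g$ to a block, or to $V_e$, is the solution space of the single corresponding equation \eqref{eq:blockrel} or \eqref{eq:edgerel}. These faces are therefore circuits.
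\end{proof}

Geometrically, we start with a join of points and circuits. For each edge $yz$ we then glue an apex of a triangular bipyramid to a point of the segment $yz$. This is a subdirect sum in the sense of \cite{Mc76}, and the gain records the position of the gluing point.

\begin{proposition}\label{prop:framereal}
Up to equivalence, the $R$-realizations of $P_\Gamma$ are exactly the matrices $S(g)$. Moreover, $\Row(S(g))=L_g$.
\end{proposition}

\begin{proof}
The rows of $S(g)$ lie in a free module of rank $d_\Gamma+1$, so $S(g)$ is an $R$-realization. Restriction to the vertices $v_0,\dots,v_{d_\Gamma}$ of Lemma \ref{lem:flag} maps $\Row(S(g))$, and hence $L_g$, onto $R^{d_\Gamma+1}$. A surjection between free modules of the same finite rank is an isomorphism, so $\Row(S(g))=L_g$.

Now take any $R$-realization. By the Circuit Lemma, we can scale the columns of each block so that they satisfy \eqref{eq:blockrel}. The columns of $V_e$ also satisfy a relation with unit coefficients. Divide it by the coefficient of $z$ and scale the columns $p_{e,j}$ and $s_e$, which occur in no other relation. The relation becomes \eqref{eq:edgerel} for some unit $g_e$. Every row now belongs to $L_g$, so it is a unit multiple of the corresponding row of $S(g)$.
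\end{proof}

\begin{observation}
Let $\kappa:Y\cup Z\to R^\times$ be constant on each block. Scale the column of each node by $\kappa$, and the columns $p_{e,j},s_e$ of an edge $e=yz$ by $\kappa(z)$. After a scaling of the rows, $S(g)$ becomes $S(g')$ with $g'_e=g_e\kappa(z)/\kappa(y)$. We call this \emph{switching} by $\kappa$.
\end{observation}

The colorings that we use come from subgraphs.

\begin{definition}
A \emph{test} is a connected subgraph $T$ of $\Gamma$. A \emph{solution} of $T$ for a gain $g$ is a function $\lambda:Y\cup Z\to R$ that is a unit on the nodes of $T$, vanishes on the other nodes, satisfies \eqref{eq:blockrel}, and satisfies
\[\lambda_z=g_e\lambda_y\qquad\text{for every edge }e=yz\text{ of }T.\]
The gain \emph{passes} the test if a solution exists.
\end{definition}

Since $T$ is connected, a solution is unique up to a unit factor. We associate to $T$ the following coloring $c_T$ of $P_\Gamma$.
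\begin{itemize}
\item The nodes of $T$ get color $-$ in $Y$ and color $+$ in $Z$. All other nodes, and all $s_e$, get color $0$.
\item If $e$ is an edge of $T$, then $p_{e,j}$ gets color $j$.
\item If $e=yz$ is not an edge of $T$, then $p_{e,1}$ gets the color of $y$, $p_{e,2}$ gets the color of $z$, and $p_{e,3}$ gets color $0$.
\end{itemize}

\begin{proposition}\label{prop:test}
Restriction to the nodes is a bijection from the weights for $c_T$ on $S(g)$ to the solutions of $T$ for $g$. For $e=yz$, the value of a weight at $p_{e,j}$ is $0$, $g_e\lambda_y$ or $\lambda_z$, with the choice depending only on $T$, $e$ and $j$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:framereal}, the linear condition on a weight is that $v\mapsto\lambda_v\m_{c_T(v)}$ satisfies \eqref{eq:blockrel} and \eqref{eq:edgerel}. Nodes in blocks have color $+$ or $0$, so \eqref{eq:blockrel} holds for this function exactly when it holds for $\lambda$. For an edge $e=yz$ of $T$, equation \eqref{eq:edgerel} reads
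\[\lambda_{p_{e,1}}\m_1+\lambda_{p_{e,2}}\m_2+\lambda_{p_{e,3}}\m_3=g_e\lambda_y\m_-+\lambda_z\m_+.\]
By Lemma \ref{lem:hex}(2), this says that $\lambda_{p_{e,j}}=g_e\lambda_y=\lambda_z$ for all $j$. For any other edge it reads
\[\lambda_{p_{e,1}}\m_-+\lambda_{p_{e,2}}\m_+=g_e\lambda_y\m_-+\lambda_z\m_+.\]
By the same lemma, this says that $\lambda_{p_{e,1}}=g_e\lambda_y$ and $\lambda_{p_{e,2}}=\lambda_z$, which imposes no condition on the nodes.
\end{proof}

\begin{example}
Let $\Gamma$ consist of two parallel edges $e,e'$ and no blocks. Then $P_\Gamma$ is a $7$-polytope with $10$ vertices and one projective parameter, $g_e/g_{e'}$. A gain passes the test $T=\Gamma$ only if this parameter equals $1$. The hexagonal extension along $c_T$ is therefore a projectively unique $12$-polytope.
\end{example}

\section{Universality of 2-level polytopes}

It remains to write an arbitrary system of equations as a list of tests.

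\begin{theorem}\label{thm:main}
Let $J\subseteq\QQ[t_1^{\pm1},\dots,t_n^{\pm1}]$, $n\geq 1$, be an ideal with a zero in $\RR_{++}^n$. Then there are a polytope $P$ and a matrix $M(\bt)$, obtained from $S_P(\x)$ by substituting monomials in $\bt$ for the variables, with the following properties.
\begin{enumerate}
\item For every $R$, the map $\theta\mapsto M(\theta)$ is a bijection from the zeros of $J$ in $(R^\times)^n$ to the equivalence classes of $R$-realizations of $P$. Each coordinate of its inverse is the cross-ratio $ad/(bc)$ of a fixed $2\times2$ submatrix $\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$.
\item Give each node of $\mathbf G_P$ a variable $u$, and set one of these variables to $1$ in each connected component. Then $x_{F,v}\mapsto u_Fu_vM_{F,v}(\bt)$ induces an isomorphism
\[\CC[\x^{\pm1}]/\langle I_P\rangle\ \cong\ \big(\CC[\bt^{\pm1}]/\langle J\rangle\big)[\bu^{\pm1}].\]
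\item The projective realization space of $P$ is homeomorphic to the set of zeros of $J$ in $\RR_{++}^n$.
\item If $\one$ is a zero of $J$, then $P$ can be chosen 2-level.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose generators $f_1,\dots,f_r\in\ZZ[\bt]$ of $J$. By repeating monomials, write
\[f_\rho=\sum_{z\in Z_\rho^+}\bt^{\alpha(z)}-\sum_{z\in Z_\rho^-}\bt^{\alpha(z)}\]
with disjoint index sets. Adding the monomial $1$ twice to both sums ensures that $|Z_\rho^\pm|\ge2$. These index sets will be the blocks of a frame $\Gamma$.

\textbf{The frame.} Make one \emph{copy} of the variable $t_l$ for each of its occurrences as a factor of a monomial $\bt^{\alpha(z)}$, counted with multiplicity, and one extra copy. Order the copies of each variable. For each copy $i$, create nodes $y_i,z_i$ joined by a \emph{variable edge} $e_i$ and by a second edge $e_i'$. In what follows, nodes named $y$ lie in $Y$, nodes named $z$ or $o$ lie in $Z$, and every edge that is not specified is newly created. We form three families of tests.
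\begin{itemize}
\item[(A)] For consecutive copies $i,i'$ of the same variable, create nodes $y_{ii'},z_{ii'}$. The test is a cycle
\[z_{ii'}\ y_i\ z_i\ y_{ii'}\ z_{i'}\ y_{i'}\ z_{ii'}\]
using $e_i$ and $e_{i'}$.
\item[(B)] For each $\rho$, create a node $o_\rho$. For each $z\in Z_\rho$, create a node $y_z$ and a path
\[o_\rho\ y_{i_1}\ z_{i_1}\ \cdots\ y_{i_k}\ z_{i_k}\ y_z\ z\]
using $e_{i_1},\dots,e_{i_k}$. Here $i_1,\dots,i_k$ are the copies made for $\bt^{\alpha(z)}$, and $k=0$ is allowed. The last edge $y_zz$ is called \emph{pendant}. The test is the union of these paths over $z\in Z_\rho$, which is a tree.
\item[(C)] For each $z\in Z_\rho$, create an edge $o_\rho y_z$. For each $z\in Z_\rho^+$ and $z'\in Z_\rho^-$, the test is the path $z\ y_z\ o_\rho\ y_{z'}\ z'$ formed by two of these edges and two pendant edges.
\end{itemize}
Call an edge \emph{plain} if it is neither a variable edge nor pendant. No plain edge meets a block. We add a fourth family.
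\begin{itemize}
\item[(D)] Each connected component of the graph of plain edges is a test.
\end{itemize}

\textbf{The gains that pass.} For $\theta\in(R^\times)^n$, let $g(\theta)$ be the gain equal to $\theta_l$ on the variable edges of the copies of $t_l$, and to $1$ on all other edges. It passes (A), (C) and (D). In test (B), normalize $\lambda_{o_\rho}=1$. The edge conditions then give $\lambda_z=\theta^{\alpha(z)}$ for $z\in Z_\rho$, and \eqref{eq:blockrel} becomes $f_\rho(\theta)=0$. So $g(\theta)$ passes all tests if and only if $\theta$ is a zero of $J$. We normalize the solutions to be $1$ at $z_{ii'}$ in (A), at $o_\rho$ in (B) and (C), and on all nodes of the test in (D). Their nonzero values are then fixed monomials in $\theta$.

Conversely, suppose that a gain $g$ passes all tests. This property is preserved by switching. Switch by the inverses of the solutions of the tests (D), which makes $g$ equal to $1$ on all plain edges. The tests (C) now say that $g$ is constant on the pendant edges of each block. A second switching, supported on the blocks, makes these values $1$ as well. Finally, the tests (A) say that $g_{e_i}=g_{e_{i'}}$ for consecutive copies. Hence $g$ has been switched to some $g(\theta)$, and $\theta$ is a zero of $J$.

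\textbf{The polytope.} Let $\tau\in\RR_{++}^n$ be a zero of $J$. By Proposition \ref{prop:test}, every coloring $c_T$ has a positive weight on the positive realization $S(g(\tau))$. Let $P$ be the iterated hexagonal extension of $P_\Gamma$ along all these colorings. Define $M(\bt)$ by applying \eqref{eq:block} repeatedly to $S(g(\bt))$, using the monomial formulas for the weights given by the normalized solutions and Proposition \ref{prop:test}.

By Corollary \ref{cor:iterate} and Propositions \ref{prop:framereal} and \ref{prop:test}, the $R$-realizations of $P$ are given, up to equivalence, by a gain together with a solution of every test. Neither switching nor the choice of solutions changes the equivalence class. So the map in (1) is well defined and surjective.

For a copy $i$ of $t_l$, consider the rows of $S(g(\bt))$ with seeds $\{y_i\}$ and $\{z_i\}$ and with all $j(e)=1$. On the columns $p_{e_i,1}$ and $p_{e_i',1}$ they form the submatrix $\left[\begin{smallmatrix}t_l&1\\1&1\end{smallmatrix}\right]$, which also occurs in $M(\bt)$. Its cross-ratio is $t_l$ and is invariant under scaling. This proves (1).

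A scaling fixes an $R$-realization exactly when, on each component of $\mathbf G_P$, it multiplies the rows by one unit and the columns by its inverse. So the scalings normalized as in (2) act freely and transitively on each equivalence class. By (1), every $R$-realization can then be written uniquely as $(u_Fu_vM_{F,v}(\theta))$. The substitution in (2) thus induces a bijection on $R$-valued points for every $\CC$-algebra $R$, and it is an isomorphism by Yoneda's lemma.

A real matrix $(u_Fu_vM_{F,v}(\theta))$ is positive if and only if $\theta$ and $\bu$ are positive. The maps in (1) are continuous in both directions, so (3) follows.

Finally, suppose that $\one$ is a zero of $J$. Then $|Z_\rho^+|=|Z_\rho^-|$ for every $\rho$. The constant function $\one$ therefore satisfies \eqref{eq:blockrel}, and it satisfies \eqref{eq:edgerel} for the gain $g(\one)$. By Proposition \ref{prop:framereal} and Corollary \ref{cor:iterate}(3), we get $\one\in\Row(M(\one))$. By Theorem \ref{thm:known}, the $0/1$ matrix $M(\one)$ is a slack matrix of a polytope combinatorially equivalent to $P$. This proves (4).
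\end{proof}

\begin{observation}
The hypotheses cannot be weakened. If (1) holds, then the cross-ratios of a slack matrix of $P$ form a positive zero of $J$, and those of a $0/1$ slack matrix form the vector $\one$.
\end{observation}

One variable is enough to answer Question \ref{q:gmtw}.

\begin{corollary}\label{cor:questions}
There exist:
\begin{enumerate}
\item a projectively unique 2-level polytope whose slack ideal is not radical;
\item a projectively unique 2-level polytope whose slack ideal is pure difference binomial but not toric;
\item a projectively unique polytope whose slack ideal is binomial but not pure difference binomial.
\end{enumerate}
In particular, a projectively unique 2-level polytope need not be graphic.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to the ideals generated by $(t-1)^2$, $t^2-1$ and $t-2$, respectively. Each has exactly one positive zero, which is $1$ in the first two cases. Since $I_P$ is saturated, it is the kernel of the map from $\CC[\x]$ to the ring in Theorem \ref{thm:main}(2). That ring is a localization of $\CC[\x]/I_P$.

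In the first case the ring has a nonzero nilpotent, so $I_P$ is not radical.

In the second case the ring is the group algebra of $\ZZ/2\ZZ\times\ZZ^N$ for some $N$, and monomials are sent to group elements. The kernel is therefore spanned by differences of monomials. The ring is not a domain, so $I_P$ is not prime.

In the third case monomials are sent to nonzero multiples of monomials in $\bu$, so the kernel is spanned by binomials. A pure difference binomial ideal vanishes at $\x=\one$. This one does not, because a fixed cross-ratio equals $2$ in every realization.
\end{proof}

Next we turn to realization spaces. A \emph{primary semialgebraic set} over $\QQ$ is a set
\[\Sigma=\{\xi\in\RR^k:\ f_a(\xi)=0\text{ and }h_b(\xi)>0\text{ for all }a,b\},\]
where $f_a$ and $h_b$ are finitely many polynomials with rational coefficients.

\begin{corollary}\label{cor:mnev}
Every primary semialgebraic set over $\QQ$ that contains a rational point is homeomorphic to the projective realization space of a 2-level polytope.
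\end{corollary}

\begin{proof}
Translate $\Sigma$ so that the rational point is the origin, and put
\[t_i=1+\xi_i^2,\qquad t_i'=1+\xi_i+\xi_i^2,\qquad t_b''=h_b(\xi)/h_b(0).\]
These functions are positive on $\Sigma$ and equal $1$ at the origin, and $\xi_i=t_i'-t_i$. They map $\Sigma$ homeomorphically onto the set of positive zeros of the polynomials
\[t_i-1-(t_i'-t_i)^2,\qquad f_a(\bt'-\bt),\qquad h_b(0)t_b''-h_b(\bt'-\bt).\]
Now apply parts (3) and (4) of Theorem \ref{thm:main}.
\end{proof}

\begin{example}
The polynomial $(t-1)(t-2)$ gives a 2-level polytope with exactly two realizations up to projective equivalence. One of them has $0/1$ slacks, and it cannot be deformed into the other.
\end{example}

The construction is also efficient.

\begin{corollary}\label{cor:complexity}
Deciding whether a 2-level polytope, given by its $0/1$ slack matrix, is projectively unique is $\forall\RR$-complete.
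\end{corollary}

\begin{proof}
Projective uniqueness fails exactly when some positive realization equals $1$ on a fixed spanning forest of $\mathbf G_P$ and has an entry different from $0$ and $1$. Writing the realization as a product with inner dimension $d+1$ turns this into an existential sentence of polynomial size.

For hardness, we use the standard fact that real solvability is $\exists\RR$-complete for systems of equations of the forms $\xi_i=1$, $\xi_i+\xi_j=\xi_k$ and $\xi_i\xi_j=\xi_k$ (see \cite{Ma14}). Write each unknown as a difference of two positive unknowns. This gives equations $h_b(\bt)=0$ in positive variables. With one more variable $t_0$, let $J$ be generated by
\[(t_0-1)(t_0-2),\qquad(t_0-2)(t_l-1)\ \ (l\ge1),\qquad(t_0-1)h_b(\bt).\]
Then $\one$ is a zero of $J$, and it is the only positive zero exactly when the system has no solution.

These generators have bounded degrees, coefficients and numbers of terms. So the frame in the proof of Theorem \ref{thm:main} has linear size and bounded degrees, and each node lies in a bounded number of tests. It follows that $P_\Gamma$ has linearly many vertices and facets, and that each vertex has a nonzero color for boundedly many tests. An extension replaces a vertex of nonzero color by at most three vertices, and adds six further vertices and nine facets. Hence $M(\one)$ has linearly many rows and columns, and it can be written down in polynomial time.
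\end{proof}

Slack ideals were first introduced to study \emph{psd-minimal} polytopes, the $d$-polytopes with a semidefinite lift of size $d+1$. A $d$-polytope is psd-minimal if and only if its slack matrix is the entrywise square of a real matrix of rank $d+1$ \cite{GRT13}. This holds for all 2-level polytopes, but our theorem shows that it does not even force rationality.

\begin{example}
Let $J$ be generated by $(t^3-4)(t^3+2)$, whose only positive zero is $4^{1/3}$. The polytope of Theorem \ref{thm:main} is projectively unique. It has no realization with rational vertices, because a cross-ratio of its slack matrix equals $4^{1/3}$. The entries of $M(t)$ are monomials, so $M(4^{1/3})$ is the entrywise square of the $\RR$-realization $M(-2^{1/3})$. The polytope is therefore psd-minimal.
\end{example}

We end with two questions that our construction leaves open. Its dimensions are large even for the ideals of Corollary \ref{cor:questions}, and the polytopes it produces are built for the purpose.

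\begin{question}
What is the smallest dimension of a 2-level polytope whose slack ideal is not radical?
\end{question}

\begin{question}
Does Corollary \ref{cor:mnev} hold, at least up to homotopy equivalence, for centrally symmetric 2-level polytopes?
\end{question}

\end{document}
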